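\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[Sharp height estimates without volume growth]{Sharp height estimates for complete constant mean curvature hypersurfaces without volume growth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impera, Pigola and Setti proved the height bound $1/H$ for complete
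multigraphs of constant mean curvature $H$ in $N\times\R$, $\Ric_N\geq0$, with
boundary in a slice. They assumed that the hypersurface has quadratic volume
growth and lies in a slab. We show that, over a complete base of any dimension,
the volume assumption can be deleted, even for non-proper immersions. For
graphs the slab assumption can be deleted too, which answers a question left
open by Impera, de Lira, Pigola and Setti.

We also find the optimal bound under an arbitrary lower Ricci bound and
characterize equality. Over hyperbolic spaces we construct unbounded graphs of
supercritical mean curvature, which show that the growth condition we need in
negative curvature is sharp.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A compact graph in Euclidean space with constant mean curvature $H>0$ and zero
boundary values is no taller than the hemisphere of radius $1/H$. The same is
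true in $N\times\R$ when $\Ric_N\geq0$; see \cite{HLR,CR,AD}. The subject of
this paper is what is needed in place of compactness. We begin by describing
the hypersurfaces involved. Throughout, $N$ is a connected Riemannian manifold
without boundary, of dimension $n\geq2$.

\begin{definition}
An $H$-multigraph based on $N\times\{0\}$ is a connected, complete, immersed
hypersurface $\Sigma$ of $N\times\R$, with
$\emptyset\neq\partial\Sigma\subset N\times\{0\}$, which has constant mean
curvature $H$ with respect to a Gauss map $\cN$ satisfying
\[
\nu:=-\langle\cN,\partial_t\rangle\geq0.
\]
The restriction of the coordinate $t$ to $\Sigma$ is denoted by $h$.
\end{definition}

D. Impera, S. Pigola and A.G. Setti \cite[Theorem 0.9]{IPS} proved that
$0\leq h\leq1/H$ if $\Ric_N\geq0$, $\Sigma$ lies in a slab, and
$\vol B^\Sigma_R=O(R^2)$. For graphs in a slab they deduced the same estimate
when $N$ is complete with quadratic volume growth \cite[Theorem 0.10]{IPS}. The
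volume condition makes $\Sigma$ parabolic, so that their Ahlfors maximum
principle applies. It already excludes the base $N=\R^3$. Global maximum
principles under weaker potential theoretic hypotheses were studied in
\cite{PPS}, and \cite{AMR} contains height estimates for stochastically
complete hypersurfaces in a slab. For graphs with only a Ricci bound on the
base there are the gradient estimates of \cite{CMR}.

The slab assumption has been removed in low dimensions by means of estimates
for stable hypersurfaces; see \cite{RoRo,ENR,IPS}. This approach is tied to do
Carmo's question on stable hypersurfaces of constant mean curvature. In
$\R^{n+1}$ that question has recently been answered for $n\leq6$ \cite{Wa}, and
for properly embedded hypersurfaces without boundary \cite{Niu}. Whether
$H$-graphs over non-negatively curved manifolds of any dimension must lie in a
slab is recorded as unknown in the introduction of \cite{ILPS}.

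We treat all lower Ricci bounds at once. Our standing assumption is
\begin{equation}\label{standing}
\Ric_N\geq(n-1)\kappa,\qquad H>0,\qquad n^2H^2+(n-1)^2\kappa>0 .
\end{equation}
Let $\mathbb M^n_\kappa$ be the simply connected space form of curvature
$\kappa$. The last condition in \eqref{standing} says exactly that
$\mathbb M^n_\kappa\times\R$ contains a rotational sphere of mean curvature
$H$. On its upper half, the \emph{model hemisphere}, the height above the
equator is an increasing function $F=F_{\kappa,H}$ of $\nu\in[0,1]$. It is
given explicitly in Section \ref{sec-height}. For $\kappa=0$ one has
$F(\nu)=\nu/H$.

Our main result assumes nothing on the volume, the potential theory, the
properness or the second fundamental form of $\Sigma$.

\begin{theorem}[Height estimate]\label{th-main}
Let $N$ be complete and assume \eqref{standing}. If $\Sigma$ is an
$H$-multigraph based on $N\times\{0\}$ and contained in a slab, then
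\begin{equation}\label{estimate}
0\leq h\leq F(\nu)\leq F(1).
\end{equation}
In particular, if $\Ric_N\geq0$ then $\Sigma\subset N\times[0,1/H]$.
\end{theorem}

The half-cylinder $\mathbb S^{n-1}\times[0,+\infty)\subset\R^{n+1}$ shows that
the slab cannot be omitted here. For graphs over a base with $\Ric_N\geq0$ it
can, and no hypothesis is left.

\begin{theorem}[Height estimate for graphs]\label{th-graph}
Let $N$ be complete and assume \eqref{standing}. Let $\Omega\subsetneq N$ be
any connected open set, and let
$u\in C^0(\overline\Omega)\cap C^\infty(\Omega)$ vanish on $\partial\Omega$ and
solve
\begin{equation}\label{cmc}
\dv X=-nH,\qquad X=\frac{Du}{W},\qquad W=\sqrt{1+|Du|^2}.
\end{equation}
Then the graph of $u$ satisfies \eqref{estimate}, that is, $0\leq u\leq F(1/W)$,
in each of the following cases:
\begin{enumerate}
\item[(a)] $4nH^2+(n-1)(n+3)\kappa>0$, which is automatic if $\kappa\geq0$;
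\item[(b)] $u(x)=o(\dist_N(x,x_0))$ as $x\to\infty$, for some $x_0\in N$.
\end{enumerate}
In particular, if $\Ric_N\geq0$ then always $0\leq u\leq1/H$.
\end{theorem}

When $N$ is not assumed complete, or $\Sigma$ is not in a slab, a mild growth
condition suffices. Each case of the next statement contains
\cite[Theorem 0.9]{IPS}.

\begin{theorem}[Height estimate under growth conditions]\label{th-growth}
Assume \eqref{standing}, and let $\Sigma$ be an $H$-multigraph based on
$N\times\{0\}$ with $\nu\not\equiv0$. Put $V(R)=\vol B^\Sigma_R(o)$,
$T(R)=1+\sup_{B^\Sigma_R(o)}|h|$ and $\lambda=nH^2+(n-1)\min\{\kappa,0\}$. Then
\eqref{estimate} holds provided that either
\begin{equation}\label{g1}
\lambda>0\quad\text{and}\quad\liminf_{R\to+\infty}\frac{\log V(R)}{R}<2\sqrt\lambda,
\end{equation}
or
\begin{equation}\label{g2}
\liminf_{R\to+\infty}\frac{T(R)\,\big(T(R)+\log_+V(R)\big)}{R^2}=0 .
\end{equation}
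\end{theorem}

The bound is attained by the model hemisphere, and by nothing else.

\begin{theorem}[Rigidity]\label{th-rigid}
In any of the three theorems above, suppose that $h=F(\nu)$ at one interior
point, as happens if $h$ takes the value $F(1)$. Then the interior of the
hypersurface, with the metric pulled back from $N$, is isometric to a geodesic
ball of $\mathbb M^n_\kappa$, and $h$ is the height function of the model
hemisphere over that ball.
\end{theorem}

One might expect Theorem \ref{th-graph} to hold with no alternative (a) or (b).
This is false.

\begin{theorem}[Unbounded graphs]\label{th-examples}
\leavevmode
\begin{enumerate}
\item[(i)] Let $n=2k+1\geq21$ and
$\frac92k^2\leq n^2H^2<4k(k-1)+\frac18(k-1)^3$, so that \eqref{standing} holds
for $N=\Hy^n$. Then \eqref{cmc} has an unbounded positive solution, of at most
linear growth, on a smooth domain of $\Hy^n$, with zero boundary values.
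\item[(ii)] There is a complete manifold with boundary, with $\Ric>0$, on which
\eqref{cmc} has, for some $H>0$, an unbounded positive solution with zero
boundary values.
\end{enumerate}
\end{theorem}

Thus $o$ cannot be replaced by $O$ in Theorem \ref{th-graph} (b), and
finiteness of the limit is not enough in \eqref{g1} or \eqref{g2}. For
$\kappa=-1$ the threshold in (a) is $H^2\sim n/4$, while the examples reach
$H^2\sim n/64$, so the threshold has the right order. We do not determine its
exact value. Nor do we decide whether Theorem \ref{th-main} holds for
incomplete $N$, or without the slab when $\Ric_N\geq0$ and $\nu>0$.

Several of the ideas used below have earlier sources. The function $Hh-\nu$ is
the classical tool for $\kappa=0$. For compact surfaces, optimal bounds with
$\kappa\neq0$ are due to J.A. Aledo, J.M. Espinar and J.A. G\'alvez \cite{AEG};
see also \cite{Ma}. Our function $h-F(\nu)$ is a higher dimensional version of
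theirs. Playing stability against volume growth is a familiar device
\cite{Br,INS}, and the area bound for graphs is that of \cite{LW1,IPS}. The
main new ingredient is Proposition \ref{prop-thick}, which says that a complete
multigraph in a slab is a graph over balls of a fixed radius wherever $|h|$ is
bounded away from zero. Its proof uses a two-point function, in the spirit of
\cite{AC}, the excess function of \cite{AG}, and a count of contact points as
in the Alexandrov--Bakelman--Pucci method \cite{Ca}.

\bigskip

Section \ref{sec-max} establishes the maximum principles that replace
parabolicity. In Section \ref{sec-height} we compare with the model hemisphere
and prove Theorems \ref{th-graph}, \ref{th-growth} and \ref{th-rigid}. Section
\ref{sec-slab} studies multigraphs in a slab and ends with the proof of Theorem
\ref{th-main}. The examples are constructed in the Appendix. The letters $c,C$
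denote positive constants which may change from line to line.

\section{Global maximum principles \& growth conditions}\label{sec-max}

Let $S$ be a Riemannian manifold without boundary, not necessarily complete,
and let $r\geq0$ be a locally Lipschitz function on $S$ with
$|\nabla r|\leq1$. We say that a continuous function $P$ is \emph{non-positive
at the boundary} if
\[
\{P\geq\gamma,\ r\leq R\}\ \text{ is compact for all }\gamma,R>0 .
\]
The example to keep in mind is the interior of a complete manifold with
boundary, with $r$ the distance from a point and $P\leq0$ on the boundary. Put
$V(R)=\vol\{r\leq R\}$.

The first part of the next result is a variant of estimates in \cite{Br,LW2}.
The second is a variant of the weak maximum principle under growth conditions
of \cite{PRS}.

\begin{theorem}\label{th-mp}
Let $P\in C^2(S)$ be non-positive at the boundary, and let $T(R)\geq1$ be an
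upper bound for $P$ on $\{r\leq R\}$. Then $P\leq0$ in each of the following
cases.
\begin{enumerate}
\item[(i)] $\Delta P\geq0$, $T(R)=O(R)$, and \eqref{g1} holds for a number
$\lambda$ such that $\lambda\int\varphi^2\leq\int|\nabla\varphi|^2$ for all
$\varphi\in Lip_c(S)$.
\item[(ii)] $\Delta P\geq c-C|\nabla P|^2$ and \eqref{g2} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $P>\gamma>0$ somewhere in $\{r<R_0\}$. In case (i) set
$w=(P-\gamma)_+$ and $\Lambda=\lambda$. In case (ii) take $a\geq\max\{C,1\}$ and
set $w=(e^{a(P-\gamma)}-1)_+$ and $\Lambda=ac$, so that $\Delta w\geq\Lambda w$
on $\{w>0\}$. If $\eta$ is a Lipschitz function vanishing on $\{r\geq R\}$, then
$\eta w$ has compact support and
\[
\int|\nabla(\eta w)|^2+\int_{\{w>0\}}\eta^2w\Delta w=\int w^2|\nabla\eta|^2 .
\]
In both cases this gives $\Lambda\int\eta^2w^2\leq\int w^2|\nabla\eta|^2$.
Choose $\eta=\sinh\big(\sqrt\Lambda\,(R-\max\{r,R_0\})_+\big)$. Since
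$|\nabla\eta|^2-\Lambda\eta^2\leq\Lambda$ and $w\geq(P-\gamma)_+$, we obtain
\begin{equation}\label{agmon}
\sinh^2\big(\sqrt\Lambda(R-R_0)\big)\int_{\{r<R_0\}}(P-\gamma)_+^2
\leq\int_{\{r\leq R\}}w^2 .
\end{equation}

In case (i) the right side is $O(R^2V(R))$, contradicting \eqref{g1}. In case
(ii) it is at most $e^{2aT(R)}V(R)$. Let $R$ diverge along a sequence realizing
\eqref{g2}, and take $a=cR^2/(16\,T(R)^2)$, which tends to $+\infty$. Then
\eqref{agmon} gives
\[
\frac{cR^2}{8\,T(R)}\leq\log V(R)+O(1),
\]
contradicting \eqref{g2}.
\end{proof}

\section{Model hemispheres \& height estimates}\label{sec-height}

\subsection{Comparison with the model}

Let $\sn''+\kappa\sn=0$, $\sn(0)=0$, $\sn'(0)=1$, and put $\ct=\sn'/\sn$ and
\[
s(\varrho)=nH\sn^{1-n}(\varrho)\int_0^\varrho\sn^{n-1},\qquad
k=s'=nH-(n-1)\,s\ct .
\]
Since $\ct$ is strictly decreasing, $k>0$. By \eqref{standing}, $s$ reaches the
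value $1$ at some $\varrho_H$. The model hemisphere is the graph of the radial
function
\[
U(\varrho)=\int_\varrho^{\varrho_H}\frac{s}{\sqrt{1-s^2}}
\]
over a ball of radius $\varrho_H$, and on it $\nu=\sqrt{1-s^2}$. As $s$ is odd
and $s'(0)=H$, we may regard $k$ as a smooth positive function of
$\nu\in[0,1]$, with $k(1)=H$. One has $dU/d\nu=1/k$, so that
\[
F(\nu)=\int_0^\nu\frac{dy}{k(y)} .
\]
For a positive function $\ell(\nu)$ define
\begin{gather*}
Q(\nu,y)=nH^2+\tfrac{n}{n-1}(y-H)^2+(n-1)\kappa(1-\nu^2),\\
\mathcal E[\ell]=\nu\Big(\frac{Q(\nu,\ell)}{\ell}-nH\Big)+(1-\nu^2)\,\ell' .
\end{gather*}
Differentiating the formula for $k$, and using $\ct'=-\ct^2-\kappa$ and
$d\nu/d\varrho=-sk/\nu$, we find $\mathcal E[k]=0$.

Now consider a hypersurface of $N\times\R$ with constant mean curvature $H$,
shape operator $A$ and $\nu\geq0$. Recall the identities (see e.g. \cite{AD})
\begin{equation}\label{identities}
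\begin{gathered}
|\nabla h|^2=1-\nu^2,\qquad\nabla^2h=-\nu A,\qquad\nabla\nu=A\nabla h,\\
\Delta_\Sigma h=-nH\nu,\qquad
\Delta_\Sigma\nu=-\big(|A|^2+\Ric(\cN,\cN)\big)\nu .
\end{gathered}
\end{equation}
By the strong maximum principle, on a connected hypersurface either
$\nu\equiv0$ or $\nu>0$ in the interior. In the latter case the projection to
$N$ is a local diffeomorphism on the interior. We denote by $\sigma$ the metric
pulled back from $N$, and by $D$ its gradient and connection. The induced
metric is $\sigma+dh^2$, the function $u=h$ solves \eqref{cmc} with respect to
$\sigma$, and $\nu=1/W$.

\begin{lemma}\label{lem-P}
Assume \eqref{standing}. For small $\eps\geq0$ there are smooth functions
$F_\eps\geq0$ on $[0,1]$, with $F_\eps\to F_0=F$ as $\eps\to0$, such that
$P=h-F_\eps(\nu)$ satisfies
\[
\Delta_\Sigma P\geq c\,\eps-C\big(|\nabla P|+|\nabla P|^2\big).
\]
\end{lemma}

\begin{proof}
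Let $\ell=k-\eps e^{-\Lambda\nu}$ and $F_\eps(\nu)=\int_0^\nu1/\ell$. Since
$\mathcal E[k]=0$,
\[
\mathcal E[\ell]=\eps e^{-\Lambda\nu}\big(\Lambda(1-\nu^2)-\alpha(\nu)\big)+O(\eps^2),
\qquad\alpha(\nu)=\nu\,\partial_y\big(Q/y\big)\big|_{y=k(\nu)} .
\]
We have $\alpha(1)=-n$. Hence we can fix $\Lambda$ so large that
$\mathcal E[\ell]\geq c\,\eps$ on $[0,1]$ for small $\eps$. By
\eqref{identities}, $A\nabla h=\nabla\nu=\ell(\nabla h-\nabla P)$ and
\begin{equation}\label{lapP}
\Delta_\Sigma P=-nH\nu+\frac\nu\ell\big(|A|^2+\Ric(\cN,\cN)\big)
+\ell'\,|\nabla h-\nabla P|^2 .
\end{equation}
It therefore suffices to show that
\begin{equation}\label{Abound}
|A|^2+\Ric(\cN,\cN)\geq Q(\nu,\ell)-C\eps^2-C|\nabla P| .
\end{equation}
Where $\nabla h=0$ this follows from $|A|^2\geq nH^2$ and $k(1)=H$. Elsewhere
put $y=\langle A\nabla h,\nabla h\rangle/|\nabla h|^2$. By the Cauchy--Schwarz
inequality and the Ricci bound, the left side of \eqref{Abound} is at least
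$Q(\nu,y)$. Moreover
\[
(y-H)^2\geq(\ell-H)^2-(\ell-k)^2+2(k-H)(y-\ell),
\]
because the difference of the two sides is $(y-k)^2$. Since
$|y-\ell|\leq\ell|\nabla P|/|\nabla h|$ and $|k-H|\leq C|\nabla h|^2$, we get
\eqref{Abound}.
\end{proof}

\subsection{Height estimates under growth conditions}

\begin{proposition}\label{prop-core}
Assume \eqref{standing}. Let $S$ be a hypersurface without boundary in
$N\times\R$, with constant mean curvature $H$ and $\nu>0$, and let $r,V$ be as
in Section \ref{sec-max}. Suppose that $|h|$ is non-positive at the boundary
and that $T(R):=1+\sup_{\{r\leq R\}}|h|=O(R)$. If \eqref{g1} or \eqref{g2}
holds, with $\lambda$ as in Theorem \ref{th-growth}, then so does
\eqref{estimate}.
\end{proposition}

\begin{proof}
All the functions $P$ below satisfy $P\leq|h|$, so they are non-positive at the
boundary.

Assume \eqref{g2}. For $P=-h$ we have
$\Delta_\Sigma P\geq nH\nu^2=nH(1-|\nabla P|^2)$, so $h\geq0$ by Theorem
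\ref{th-mp} (ii). By Lemma \ref{lem-P} and Young's inequality, the same theorem
applies to $P=h-F_\eps(\nu)$ for $\eps>0$. Letting $\eps\to0$ gives
$h\leq F(\nu)$.

Assume \eqref{g1}. By \eqref{identities}, $\Delta_\Sigma\nu\leq-\lambda\nu$.
Multiplying by $\varphi^2/\nu$ and integrating by parts gives
$\lambda\int\varphi^2\leq\int|\nabla\varphi|^2$. Also, $-h$ and
$h-nH\nu/\lambda$ are subharmonic. By Theorem \ref{th-mp} (i),
$0\leq h\leq nH/\lambda$. Thus $T$ is bounded, \eqref{g2} holds, and we are in
the previous case.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-growth})]
Apply Proposition \ref{prop-core} to $S=\mathrm{int}\,\Sigma$, with $r$ the
intrinsic distance from $o$.
\end{proof}

\begin{corollary}\label{cor-graph}
Let $(\Omega,\sigma)$ be a manifold without boundary satisfying
\eqref{standing}, and let $u$ solve \eqref{cmc} on $\Omega$. Let $\rho\geq0$ be
locally Lipschitz, with $|D\rho|\leq1$, and suppose that the sets
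$\{|u|\geq\gamma,\ \rho\leq R\}$ are compact for all $\gamma,R>0$. Put
\[
\mu=\limsup_{R\to+\infty}R^{-1}\log\vol_\sigma\{\rho\leq R\} .
\]
Then \eqref{estimate} holds if $\lambda>0$ and $\mu<2\sqrt\lambda$. It also
holds if $\mu<+\infty$ and $\sup_{\{\rho\leq R\}}|u|=o(R)$.
\end{corollary}

\begin{proof}
On the graph take $r=\max\{\rho,|u|\}$. Test \eqref{cmc} with
\[
\min\{1,(R+1-\rho)_+\}\cdot\mathrm{sign}(u)\,\big(\min\{|u|,R\}-\gamma\big)_+
\]
and let $\gamma\to0$. Since $|X|\leq1$, and $Du=0$ a.e. on each level set of
$u$, we obtain
$\int_{\{r\leq R\}}|Du|^2/W\leq(1+nH)R\vol_\sigma\{\rho\leq R+1\}$. As
$W\leq1+|Du|^2/W$, it follows that
\begin{equation}\label{graphvol}
V(R)\leq\big(1+(1+nH)R\big)\vol_\sigma\{\rho\leq R+1\} .
\end{equation}
So \eqref{g1} holds in the first case and \eqref{g2} in the second.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-graph})]
Use Corollary \ref{cor-graph} with $\rho=\dist_N(\cdot,x_0)$. By Bishop's
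inequality, $\mu=0$ if $\kappa\geq0$, and $\mu\leq(n-1)\sqrt{-\kappa}$ if
$\kappa<0$. In the latter case (a) says that $4\lambda>-(n-1)^2\kappa$.
\end{proof}

\subsection{The equality case}

\begin{proof}[Proof (of Theorem \ref{th-rigid})]
By Lemma \ref{lem-P} with $\eps=0$ and the strong maximum principle,
$h\equiv F(\nu)$ on the interior. Put $\varrho=U^{-1}(h)\in[0,\varrho_H)$. Then
$\nu^2=1-s(\varrho)^2$. Hence, where $\varrho>0$, we have $|D\varrho|=1$ and
$X=-s(\varrho)D\varrho$, and \eqref{cmc} becomes
$\Delta_\sigma\varrho=(n-1)\ct(\varrho)$. Bochner's formula gives
\[
|D^2\varrho|^2+\Ric(D\varrho,D\varrho)=(n-1)(\ct^2(\varrho)+\kappa).
\]
So equality holds in the Cauchy--Schwarz inequality, and
\begin{equation}\label{obata}
D^2\varrho=\ct(\varrho)\,(\sigma-d\varrho^2).
\end{equation}

At a zero of $\varrho$ we have $\nu=1$, and \eqref{lapP} gives $|A|^2=nH^2$.
Thus $A=H\,\mathrm{Id}$, and the point is a non-degenerate maximum of $h$. The
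integral curves of $D\varrho$ are $\sigma$-geodesics. They have finite length
on the hypersurface, and curves of finite length in $\{h\geq\gamma\}$,
$\gamma>0$, are relatively compact in the interior. Therefore each of them is
defined for $0<\varrho<\varrho_H$ and issues from a zero of $\varrho$. The
basins of the zeros are open and disjoint, so there is exactly one zero $p$. It
follows that $\exp_p$ maps the ball of radius $\varrho_H$ diffeomorphically
onto the interior. Integrating \eqref{obata} gives
$\sigma=d\varrho^2+\sn^2(\varrho)g_{\mathbb S^{n-1}}$.
\end{proof}

\section{Multigraphs in a slab \& their projections}\label{sec-slab}

In this section $N$ is complete, $\Ric_N\geq-K$ with $K\geq0$, and $\Sigma$ is
an $H$-multigraph based on $N\times\{0\}$, with $|h|\leq T$ for a constant $T$.
Until the final proof we allow any $H\in\R$, so that $h$ may be replaced by
$-h$.

If $\nu\equiv0$, then $\nabla h$ is a parallel unit field, and its integral
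curves leave the slab. Thus $\nu>0$ on $\Omega=\mathrm{int}\,\Sigma$. We endow
$\Omega$ with the metric $\sigma$, and write $u=h$. We let $r$ be the distance
from a point in the \emph{induced} metric of $\Sigma$. Then
\begin{equation}\label{r}
|Dr|\leq W,\qquad\{|u|\geq\gamma,\ r\leq R\}\ \text{is compact in $\Omega$ for
all }\gamma,R>0 .
\end{equation}
Multiplying \eqref{cmc} by $u$ shows that, for $O\Subset\Omega$ of finite
perimeter,
\begin{equation}\label{area}
\int_OW\leq(1+n|H|T)\vol O+T\Area(\partial O).
\end{equation}

\subsection{Rays}

For a connected, incomplete manifold $M$ without boundary, let
\[
\delta_M(x)=\sup\{s:\overline B_s(x)\text{ is compact}\}.
\]
This function is $1$-Lipschitz. By the proof of the Hopf--Rinow theorem, it is
the radius of the largest open ball on which $\exp_x$ is defined. So from each
$x$ there issues a \emph{ray}, that is, a non-extendable unit speed geodesic
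$\gamma:[0,\delta_M(x))\to M$, and $\delta_M(\gamma(s))=\delta_M(x)-s$. The
inequality
\begin{equation}\label{support}
\delta_M\leq\dist(\cdot,\gamma(s))+\delta_M(x)-s
\end{equation}
is an equality at $x$. As for any distance function, it follows that
$\delta_M$ is locally semiconcave and is differentiable at interior points of
rays. At a point of differentiability the ray $\gamma_x$ is unique, and
$\gamma_x'(0)=-D\delta_M(x)$. By Alexandrov's theorem
\cite[Theorem 14.1]{Vi}, at almost every point $\delta_M$ has a second order
Taylor expansion and its gradient is differentiable.

A ray of $(\Omega,\sigma)$ could run to infinity in $\Sigma$. We first show
that this is exceptional. This is the only place where the completeness of $N$
is used.

\begin{lemma}\label{lem-rays}
For almost every $x\in\Omega$, the function $r$ is bounded along $\gamma_x$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\Omega$, and let $\mathcal A$ be the set of full measure
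given by Alexandrov's theorem. Let $x\in\mathcal A$ and $\rho=\delta(x)$. The
projection of $\gamma_x$ to $N$ extends to $[0,\rho]$. Let $\mathcal J_x$ be
the normal Jacobi tensor along it with $\mathcal J_x(0)=\mathrm{Id}$ and
$\mathcal J_x'(0)=-D^2\delta(x)$.

\smallskip
\emph{Step 1: the points where $\det\mathcal J_x(\rho)\neq0$.} By the co-area
formula we may argue on a countably rectifiable level set $\{\delta=\rho\}$,
with its $(n-1)$-dimensional measure. Let $Z$ be a compact subset of it. The
sets $\{\dist(\cdot,Z)\leq s\}$ are compact for $s<\rho$. By Laplacian
comparison, their volumes and perimeters stay bounded as $s\to\rho$. By
\eqref{area}, $W$ is integrable on $O=\{\dist(\cdot,Z)<\rho\}$.

The map $(x,s)\mapsto\gamma_x(s)$ is injective on
$(Z\cap\mathcal A)\times(0,\rho)$, because $\delta$ is differentiable along
rays. Also, $\mathcal A$ is a countable union of sets on which $D\delta$ is
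Lipschitz. So the area formula gives
\[
\int_{Z\cap\mathcal A}\int_0^\rho W(\gamma_x(s))\,|\det\mathcal J_x(s)|\,ds\,dx
\leq\int_OW<+\infty .
\]
Thus $\int_0^\rho W(\gamma_x(s))\,ds<+\infty$ for almost every $x$ with
$\det\mathcal J_x(\rho)\neq0$. By \eqref{r}, $r$ is bounded along these rays.

\smallskip
\emph{Step 2: a test function at a focal endpoint.} Let $x\in\mathcal A$ with
$\det\mathcal J_x(\rho)=0$. Take a smooth function with the same $1$-jet as
$\delta$ at $x$, and with Hessian $D^2\delta(x)-\eps\,\mathrm{Id}$ there. Let
$\Gamma$ be a small closed disc around $x$ in its level set. Then
$\delta>\rho$ on $\Gamma\setminus\{x\}$. The Jacobi tensor of $\Gamma$ along
$\gamma_x$ has initial data $\mathcal J_\eps(0)=\mathrm{Id}$ and
$\mathcal J_\eps'(0)=\eps\,\mathrm{Id}-D^2\delta(x)$.

By \eqref{support} and the second variation formula, the index form with
boundary term $-D^2\delta(x)$ is non-negative on normal fields vanishing at
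$s<\rho$, hence also for $s=\rho$. The index form of $\Gamma$ exceeds it by
$\eps|V(0)|^2$ on a field $V$. So $\mathcal J_\eps$ is invertible on all of
$[0,\rho]$. On the other hand, $\det\mathcal J_\eps(\rho)\to0$ as $\eps\to0$,
and $(\log\det\mathcal J_\eps)''\leq K$. Hence
$(\log\det\mathcal J_\eps)'(\rho)\to-\infty$. Fix $\eps$ so that this number is
less than $-n|H|-1$.

If $\Gamma$ and $s_0$ are small, the normal exponential map embeds
$\Gamma\times[\rho-s_0,\rho]$ in $N$. On this cylinder $\psi=\rho-s$ is smooth,
$|D\psi|=1$, and $\Delta_N\psi\geq n|H|+1$. Since $\delta>\rho$ on
$\Gamma\setminus\{x\}$, the whole cylinder except the point $(x,\rho)$ lifts to
$\Omega$. Identify $O=\Gamma\times[\rho-s_0,\rho)$ with its lift. Then $r$ is
bounded on $O$ outside any neighborhood of $(x,\rho)$, and $\int_OW<+\infty$ by
\eqref{area}. Since $D^2\psi(D\psi,\cdot)=0$ and
$|\nabla\psi|^2=1-\langle X,D\psi\rangle^2$, on $O$ we have
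\begin{equation}\label{psi}
\Delta_\Sigma\psi=\Delta_N\psi-D^2\psi(X,X)+nH\langle X,D\psi\rangle
\geq1-C|\nabla\psi|^2 .
\end{equation}

\smallskip
\emph{Step 3: $r$ is bounded on $O$.} For large $R$ the set
$O_R=O\cap\{r\geq R\}$ does not meet the lateral side of $O$ or the face
$s=\rho-s_0$. Put $I(R)=\int_{O_R}\psi\,d\Sigma<+\infty$. By \eqref{psi},
$\varphi=e^{C\psi}-1$ satisfies $\Delta_\Sigma\varphi\geq C$. Test this with
$\eta(r)^2(\varphi-\gamma)_+$, where $\eta$ increases linearly from $0$ to $1$
on $[R,R+L]$, and let $\gamma\to0$. We get
\begin{equation}\label{dg}
I(R+L)\leq CL^{-2}\int_{O_R}\psi^2\,d\Sigma .
\end{equation}

If $p\in O_{R+\ell}$ and $\psi(p)>2\ell$, then the intrinsic ball
$B^\Sigma_\ell(p)$ lies in $O_R\cap\{\psi\geq\ell\}$. Its volume is at least
$c\ell^n$, by the monotonicity formula. Indeed, the image of $O$ is relatively
compact in $N\times\R$ and $s_0$ is small, so the ambient distance $\xi$ from
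$p$ satisfies $\Delta_\Sigma\xi^2\geq2n-C\xi$. Since $\xi\leq s$ on
$B^\Sigma_s(p)$, the volume $v(s)$ of this ball satisfies
$(2n-Cs)v\leq2sv'$.

It follows that $\psi\leq2\ell$ on $O_{R+\ell}$, for $\ell=CI(R)^{1/(n+1)}$. By
\eqref{dg}, $I(R+\ell+C\sqrt\ell\,)\leq I(R)/2$. When we iterate, the
increments of $R$ are dominated by a geometric series. So $I$ vanishes at a
finite radius. Thus $r$ is bounded on $O$, and in particular along $\gamma_x$.
\end{proof}

From now on we work in the subgraph
\[
E=\{(x,t)\in\Omega\times\R:t<u(x)\},
\]
with the metric $\sigma+dt^2$. The symbols $D$, $\dv$, $\Delta$, $\dist$ and
$B_s$ refer to this manifold. Put $d=\delta_E$. Since $d\leq u-t$, it extends
continuously by $0$ to the graph of $u$. Clearly
$d(x,t)\leq\delta_\Omega(x)$, and $d$ is non-increasing in $t$. We extend the
Gauss map to the unit field $\cN=X-W^{-1}\partial_t$ on $\Omega\times\R$, which
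has $\dv\cN=-nH$.

\begin{corollary}\label{cor-rays}
For almost every point of $E\cap\{t>0\}$, the ray ends on the graph of $u$,
with final velocity $-\cN$. Moreover, in the sense of distributions,
\begin{equation}\label{HK}
\Delta d\leq-nH+Kd\qquad\text{on }E\cap\{t>0\}.
\end{equation}
\end{corollary}

\begin{proof}
A ray from $(x,t)$ projects to a geodesic of $\Omega$ of length at most
$d(x,t)\leq\delta_\Omega(x)$. If this geodesic extends, the ray ends on the
graph. It meets the graph orthogonally because it is minimizing. Otherwise the
ray is horizontal, and it projects to a ray of $\Omega$ along which $u>t>0$. By
\eqref{r}, $r$ is unbounded along the latter, so $x$ belongs to the null set
of Lemma \ref{lem-rays}.

The Riccati comparison along rays ending on the graph \cite{HeKa} now gives
\eqref{HK} almost everywhere. The singular part of $\Delta d$ is non-positive
by semiconcavity.
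\end{proof}

\subsection{A flux estimate}

Let $p_j\in E$ be a sequence of points with $\inf_jt(p_j)>0$ and
$\rho_j=d(p_j)\leq1$. For $0<\eta<1$, let $\mathcal W_j(\eta)$ be the set of
points joined to $p_j$ by a path of length at most $2\rho_j$ lying in
$\{d\geq\eta\rho_j\}$. The Bishop--Gromov inequality holds on relatively
compact balls. Hence, for fixed $\eta'\leq\eta/100$, the set
$\mathcal W_j(\eta)$ is covered by a connected chain of boundedly many balls of
radius $\eta'\rho_j$ centered in it. Every such ball has volume comparable to
$v_j=\vol B_{\rho_j}(p_j)$, uniformly in $j$.

We call a sequence of sets $Z_j\subset E$ \emph{negligible} if
$\vol(Z_j\cap\mathcal W_j(\eta))=o(v_j)$ for every $\eta$. On the graph the
fields $\cN$ and $Dd$ agree. The next lemma says that this is still visible at
a distance comparable to $\rho_j$, although we have no control on the graph at
that scale.

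\begin{lemma}\label{lem-flux}
If $\rho_j\to0$ and $0<\theta<1$, then the sets
$\{\langle\cN,Dd\rangle>\theta\}$ are not negligible.
\end{lemma}

\begin{proof}
Rescale the metric so that $\rho_j=1$. On $B_2(p_j)$ we then have
$\Ric\geq-o(1)$, $\Delta d\leq o(1)$ and $\dv\cN=o(1)$.

We use the following fact three times. Let $|Dg|=1$ a.e. and
$\Delta g\leq\alpha(g)$, and let $e-g$ be $1$-Lipschitz. Then, off a null set,
\begin{equation}\label{mono}
s\longmapsto\exp\Big(-\int^s\alpha\Big)\Area\{g=s,\ e\leq b\}
\quad\text{is non-increasing}.
\end{equation}
To see this, test the inequality for $\Delta g$ with $\zeta(e)\xi(g)$, where
$\zeta,\xi\geq0$ and $\zeta$ is non-increasing. Use
$\langle De,Dg\rangle\geq0$, and let $\zeta$ decrease to the indicator function
of $(-\infty,b]$. In each application the test functions have compact support.

Fix a small $\eps>0$ and take $j$ large. Below, $C$ depends only on $n$. Let
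$d_j=\dist(\cdot,p_j)$ and $e=d+d_j-1\geq0$. For $\eps^3\leq b\leq2\eps^3$ put
\[
Z_b=\{e\leq b,\ \eps\leq d\leq\eps+\eps^2\}\Subset B_1(p_j),\qquad
m(b)=\eps^{-2}\vol Z_b .
\]
Since $e$ vanishes along a ray from $p_j$, the set $Z_{\eps^3}$ contains a ball
of radius $\eps^3/2$ centered on that ray. So $m(\eps^3)$ and $m(2\eps^3)$ are
both comparable to $v_j$, with constants depending on $n$ and $\eps$. By the
pigeonhole principle there are $\eta>0$, independent of $j$, and
$b<b'=b+\eta$ in $[\eps^3,2\eps^3]$, such that
\[
m(b')\leq(1+\eps)m,\qquad m:=m(b).
\]

By Corollary \ref{cor-rays} we can choose a compact $Z\subset Z_b$, with
$\vol Z\geq(1-\eps)\vol Z_b$, at whose points $d$ is differentiable and the ray
ends on the graph. Define
\[
f=\max_{y\in Z}\big(d(y)-\dist(\cdot,y)\big),\qquad e'=d-f,\qquad G=\{e'=0\}.
\]
The sets $\{f\geq s\}$ are compact for $s>0$. By the triangle inequality,
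$e'\geq0$ and $e\leq e'+b$. The set $G$ is the union of the rays issuing from
$Z$, and $Df=Dd$ a.e. on $G$. On $\{0<f<\eps\}$ we have $|Df|=1$ a.e., and
$\Delta(-f)\leq n/(\eps-f)+o(1)$ by Laplacian comparison.

Applying \eqref{mono} to the pair $d,e'$, and using $Z\subset G$, we get
\begin{equation}\label{lower}
\Area(G\cap\{d=s\})\geq(1-C\eps)m\qquad\text{for a.e. }s\in(0,\eps).
\end{equation}
Next, apply \eqref{mono} first to the pair $-f,e'$ and then to the pair
$d_j,e$. For a.e. $s\in(0,\eps^2)$ this gives
\begin{align}
\Area\{f=s,\ e'\leq\eta\}
&\leq(1+C\eps)\,\eps^{-2}\vol\{\eps^2\leq f\leq2\eps^2,\ e'\leq\eta\}\notag\\
&\leq(1+C\eps)\,\eps^{-2}\vol\{\eps^2-b'\leq1-d_j\leq2\eps^2+b',\ e\leq b'\}\notag\\
&\leq(1+C\eps)\,\eps^{-2}\vol\{\eps\leq1-d_j\leq\eps+\eps^2-b',\ e\leq b'\}\notag\\
&\leq(1+C\eps)\,m(b')\leq(1+C\eps)\,m.\label{upper}
\end{align}

Now let $\zeta=(1-e'/\eta)_+$ and consider the fluxes
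\[
\Phi(s)=\int_{\{f=s\}}\zeta\langle\cN,Df\rangle,\qquad
\Phi_0(s)=\int_{G\cap\{d=s\}}\langle\cN,Dd\rangle .
\]
By \eqref{lower} and \eqref{upper}, $|\Phi-\Phi_0|\leq C\eps m$ a.e. on
$(0,\eps^2)$. The field $\zeta\cN$ is supported in $\{e'\leq\eta\}$, and
$|\dv(\zeta\cN)|\leq3/\eta$. So the divergence theorem and \eqref{upper} give
$|\Phi(s)-\Phi(s')|\leq C\eps m$ for a.e. $s,s'\in(0,\eps\eta)$.

The rays from $Z$ depend continuously on their initial points. Hence, for fixed
$j$, $\langle\cN,Dd\rangle\to1$ uniformly on $G\cap\{d=s'\}$ as $s'\to0$. Using
\eqref{lower} we conclude that
\[
\Phi_0(s)\geq(1-C\eps)m\qquad\text{for a.e. }s\in(0,\eps\eta).
\]

Finally, $G\cap\{\eps\eta/2\leq d\leq\eps\eta\}$ is contained in
$\mathcal W_j(\eps\eta/2)$: go from $p_j$ to $Z$ along a minimizing geodesic,
and then follow a ray. Suppose the sets in the statement were negligible.
Averaging over $s\in(\eps\eta/2,\eps\eta)$ and using \eqref{upper}, we would get
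\[
(1-C\eps)m\leq\theta(1+C\eps)m+o(v_j).
\]
Since $m$ is comparable to $v_j$, this is false if $\eps$ is small in terms of
$n$ and $\theta$.
\end{proof}

\subsection{The projection is uniformly thick}

\begin{proposition}\label{prop-thick}
For every $\tau>0$ there is $\epsilon=\epsilon(n,K,|H|,T,\tau)>0$ such that
$\delta_\Omega\geq\epsilon$ on $\{|u|\geq4\tau\}$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $\{u\geq4\tau\}$. Let
$\Lambda=8(n|H|+K+\tau^{-1}+1)$ and $d_0=\epsilon e^{\Lambda T}$, where
$\epsilon$ is so small that $\Lambda(\epsilon+4d_0)\leq1$. In particular
$4d_0<\min\{\tau,1\}$. Put
\[
\phi(s)=\Lambda^{-1}\log(1+s/\epsilon),\qquad
\chi(t)=2\tau+\sqrt{\tau^2+(t-2\tau)^2},
\]
and consider
\[
w(x,t)=u(x)-\chi(t)-\phi(d(x,t))\qquad\text{on }\{\tau\leq t\leq u(x)\}.
\]
We claim that $w\leq0$. This proves the proposition: if $u(x)\geq4\tau$, it
gives $\phi(d(x,2\tau))\geq\tau$, so
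$\delta_\Omega(x)\geq d(x,2\tau)\geq\epsilon$.

Suppose that $\sup w>0$. By \eqref{r}, for large $j$ the function
$w_j=w-r/j$ attains a positive maximum at some point $p_j$. Since $\chi(t)>t$,
this point is not on the graph. Since $\phi(d_0)>T$, we have
$0<\rho_j=d(p_j)<d_0$. Also $u>3\tau$ at $p_j$, and $w_j$ is strictly
increasing in $t$ for $t\leq2\tau$, so $t(p_j)\geq2\tau$. Thus
\[
B_{3\rho_j}(p_j)\subset E_0:=E\cap\{t>\tau,\ d<4d_0\}.
\]
In the rest of the proof, constants may depend on $n,K,H,T,\tau,\epsilon$, but
not on $j$.

\smallskip
\emph{Step 1: a vector field with positive divergence.} On $E_0$ put
\[
a=\phi'(d),\quad b=\chi'(t),\quad\omega=\sqrt{1+a^2-b^2},\quad
Y=X-\frac{a\,Dd+b\,\partial_t}{\omega} .
\]
Then $1\leq a\leq C$, $|b|\leq1-c$, $a<\omega\leq a+1$ and $d\leq1/a$. Moreover
$\phi''=-\Lambda a^2$ and $0<\chi''\leq1/\tau$. Using
$\partial_tw=-a\,\partial_td-b$, we compute
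\[
\dv Y=-nH-\frac a\omega\Delta d-\frac{\chi''}{\omega}-\frac{\phi''}{\omega^3}
+\frac{b(\chi''-\phi'')}{\omega^3}\,\partial_tw .
\]
Now $\partial_tw=\omega\langle Y,\partial_t\rangle$. So \eqref{HK} gives, in the
sense of distributions,
\begin{equation}\label{divY}
\dv Y\geq\frac1a\Big(\frac\Lambda8-n|H|-K-\frac1\tau\Big)-C|Y|\geq c-C|Y| .
\end{equation}

\smallskip
\emph{Step 2: ellipticity.} Let $\Gamma(s)=s^2/(1+s)$. We show that, a.e. on
$E_0$,
\begin{equation}\label{ell}
|Y|\leq C\min\{1,|Dw|\},\qquad\langle Y,Dw\rangle\geq c\,\Gamma(|Dw|),\qquad
W\leq C+|Dw| .
\end{equation}
We have $Dw=(Du-b\,\partial_t)-a\,Dd$. The numbers $W$ and $\omega$ are the
values of the $1$-Lipschitz function $\sqrt{1-b^2+s^2}$ at
$s=|Du-b\,\partial_t|$ and at $s=a$. Hence $|W-\omega|\leq|Dw|$. Since $Y$ is
bounded and
\[
\omega Y=Dw+(\omega-W)X,
\]
the first and third inequalities follow, together with
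\begin{equation}\label{ell2}
2\omega\langle Y,Dw\rangle\geq|Dw|^2-(W-\omega)^2 .
\end{equation}
Next, with $q=\omega/W$, we have
$\omega\langle Y,Dw\rangle=S-\langle Dd,\mathbf v\rangle$, where
\[
S=q|Du|^2+a^2+b^2\leq CW,\qquad\mathbf v=a\big((1+q)Du-2b\,\partial_t\big).
\]
Expanding, and using $|Du|^2=W^2-1$ and $a^2-b^2=\omega^2-1$, we find
\[
S^2-|\mathbf v|^2=(1-q)^2\big((W+\omega)^2-b^2|Du|^2\big)
\geq(1-b^2)(W-\omega)^2 .
\]
So $(W-\omega)^2\leq CW\langle Y,Dw\rangle$. By \eqref{ell2},
$|Dw|^2\leq CW\langle Y,Dw\rangle$, and this completes the proof of
\eqref{ell}.

If $Dw=0$, the unit vectors $\cN$ and $Dd$ have horizontal parts $Du/\omega$
and $Du/a$. These differ, because $\omega>a$ and $|Du|^2=a^2-b^2>0$. As $(a,b)$
ranges in a compact set, there are $\gamma_0>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{angle}
|Dw|\leq\gamma_0\quad\Longrightarrow\quad\langle\cN,Dd\rangle\leq\theta .
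\end{equation}

\smallskip
\emph{Step 3: the sets $\{|Dw|>\gamma\}$ are negligible for every $\gamma>0$.}
By \eqref{r} and \eqref{ell},
\begin{equation}\label{pert}
|Dw_j-Dw|\leq C(1+|Dw|)/j .
\end{equation}
Rescale the metric so that $\rho_j=1$, and rescale $Y$ so that its length is
unchanged. On $B_3(p_j)$ put
\[
v=\frac1j+\frac{w_j(p_j)-w_j}{\rho_j}\geq\frac1j,\qquad
f=\Big(\log\frac{1}{v\sqrt j}\Big)_+ ,
\]
where $\rho_j$ in the denominator is the value before rescaling. Then
$f(p_j)=\frac12\log j$, and the length of $Dv$ is the original length of
$Dw_j$. For large $j$, \eqref{divY}, \eqref{ell} and \eqref{pert} give
\[
\dv Y\geq-C|Y|,\qquad-\langle Y,Dv\rangle\geq c\,\Gamma(|Dv|)-Cj^{-2},\qquad
|Y|^2\leq C\,\Gamma(|Dv|)+Cj^{-2}.
\]

Test the first inequality with $\zeta^2\Psi(v)$, where $\zeta$ is a cut-off
function and $\Psi(v)=(1+f)^m(v^{-1}-\sqrt j\,)_+$, $m\geq0$. On $\{f>0\}$,
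\[
\Psi\leq\frac{(1+f)^m}{v},\qquad
\frac{(1+f)^m}{v^2}\leq-\Psi'\leq(m+1)\frac{(1+f)^m}{v^2} .
\]
On the same set $j^{-1}\leq v\leq1$, so that $v^{-2}\Gamma(|Dv|)\geq|Df|-1$.
Young's inequality therefore yields
\begin{equation}\label{cacc}
\int\zeta^2(1+f)^m|Df|\leq C(m+1)\int(\zeta^2+|D\zeta|^2)(1+f)^m .
\end{equation}

Fix $\eta$, and consider balls $B$ of radius comparable to $\eta/100$ centered
in $\mathcal W_j(\eta)$. The concentric balls ten times larger are relatively
compact and have a uniform lower Ricci bound. By \cite{Bu,SC} we have, for the
normalized measure of $B$, the Poincar\'e inequality
$\|\varphi-\varphi_B\|_1\leq C\|D\varphi\|_1$. For compactly supported
$\varphi$ we also have the Sobolev inequality
$\|\varphi\|_\beta\leq C(\|D\varphi\|_1+\|\varphi\|_1)$. Here $\varphi_B$ is
the mean value, and $\beta>1$ and $C$ depend on $\eta$ but not on $j$.

By \eqref{cacc} and the Sobolev inequality,
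\[
\|\zeta^2(1+f)^{m+1}\|_\beta\leq
C(m+1)^2\,\|(\zeta^2+|D\zeta|^2)(1+f)^{m+1}\|_1 .
\]
Moser iteration, starting from $m=0$, gives $f(p_j)\leq C(1+f_B)$ for the ball
$B$ centered at $p_j$. So $f_B\to+\infty$ for this ball. By \eqref{cacc} with
$m=0$, the mean of $|Df|$ is bounded on each ball of a chain covering
$\mathcal W_j(\eta)$. By the Poincar\'e inequality, $f_B\to+\infty$ on all these
balls, while the mean oscillation of $f$ stays bounded. Thus the sets
$\{f=0\}$ are negligible. On $\{f>0\}$ we have $|Dv|\leq|Df|/\sqrt j$, and the
mean of this tends to zero. With \eqref{pert}, this proves Step 3.

\smallskip
\emph{Step 4: conclusion.} Return to the original metric. If $\rho_j\to0$, then
Step 3 and \eqref{angle} contradict Lemma \ref{lem-flux}. Otherwise
$\rho_j\geq c$ along a subsequence. Test \eqref{divY} with a cut-off function
equal to $1$ on $B_{\rho_j/4}(p_j)$ and supported in $B_{\rho_j/2}(p_j)$. This
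shows that the mean of $|Y|$ on the latter ball is at least $c$. By Step 3 and
\eqref{ell} that mean tends to zero, which is again a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-main})]
Fix $\tau>0$. Let $S$ be a connected component of $\{|u|>\tau\}\subset\Omega$,
and let $\rho$ be the distance from a point in the manifold $(S,\sigma)$. By
Proposition \ref{prop-thick}, the balls of $(\Omega,\sigma)$ of some fixed
radius $\epsilon$ centered in $S$ are relatively compact.

Take a maximal $(\epsilon/20)$-separated subset of $S$. By the Bishop--Gromov
inequality, each of its points has at most $C$ others within distance
$\epsilon/5$. Therefore $\{\rho\leq R\}$ is covered by at most $e^{C(R+1)}$
balls of radius $\epsilon/20$, each of volume at most $C$. So this set is
relatively compact in $\Omega$, and its volume grows at most exponentially.

It follows that Corollary \ref{cor-graph} applies on $S$ to the bounded
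solution $u-\tau\,\mathrm{sign}(u)$. The lower bound in \eqref{estimate} rules
out the components on which $u<-\tau$. On the others we get
$u-\tau\leq F(\nu)$. Letting $\tau\to0$ completes the proof.
\end{proof}

\appendix

\section{Unbounded graphs \& sharpness of the assumptions}

The graphs below are asymptotic to vertical cylinders over tubes around a copy
of $\Hy^k$. They are related to the existence of stable hypersurfaces of
supercritical mean curvature in hyperbolic space, for which see \cite{GMM}.

Let $n=k+l+1$, and let $M_0$ be the product of $\Hy^k$ with an open
$(l+1)$-dimensional ball of radius $\varrho_0$, endowed with the metric
\[
d\varrho^2+a(\varrho)^2g_{\Hy^k}+b(\varrho)^2g_{\mathbb S^l}.
\]
Here $(a,b)=(\cosh,\sinh)$, or $(a,b)=(\cos,\sin)$ and $\varrho_0<\pi/2$. Put
$J=a^kb^l$, $m=J'/J$ and $m_0=m(\varrho_0)$. Let $\beta$ be a Busemann function
of $\Hy^k$, so that $|D\beta|=1$ and $\Delta\beta=k-1$ there.

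\begin{lemma}\label{lem-ode}
Suppose that $m>m_0>0$ on $(0,\varrho_0)$, and that
\[
-m'\leq\mu^2+(m-m_0)^2\quad\text{on }(0,\varrho_0),\qquad\text{where }\
0<\mu<\frac{k-1}{2\max_{[0,\varrho_0]}a} .
\]
Then, for $nH=m_0$ and large $L$, equation \eqref{cmc} has a smooth solution
$u=L\beta+f(\varrho)$ on $M_0$, where $f$ decreases to $-\infty$ as
$\varrho\to\varrho_0$.
\end{lemma}

\begin{proof}
In terms of $y=-f'/W$ we have $W^2(1-y^2)=1+L^2/a^2$, and \eqref{cmc} becomes
\[
y'+my=m_0+q\sqrt{1-y^2},\qquad q=\frac{L(k-1)}{a\sqrt{a^2+L^2}} .
\]
Choose $L$ so large that $q\geq2\mu$. Near $0$, solve
$Jy=\int_0^\varrho J\,(m_0+q\sqrt{1-y^2})$ by contraction. The corresponding
$u$ is $C^{1,1}$ across $\varrho=0$, hence smooth. Clearly $y>0$ for
$\varrho>0$. The function $y$ cannot reach $1$ before $\varrho_0$, because at a
first such point $y'=m_0-m<0$. So it is defined on $[0,\varrho_0)$.

Let $\vartheta=\arctan((m-m_0)/\mu)$ and $z=\cos\vartheta$. By assumption
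$-\vartheta'\leq\mu$. Hence
\[
z'+mz-m_0\leq\mu\sin\vartheta+(m-m_0)\cos\vartheta=2\mu\sin\vartheta
\leq q\sqrt{1-z^2}.
\]
Thus $(J(z-y))'\leq0$ wherever $z>y$. Since $J(0)=0$, we get $z\leq y$.
Therefore $\sqrt{1-y^2}\leq\sin\vartheta\leq C(\varrho_0-\varrho)$, and
$-f'=yW\geq c/(\varrho_0-\varrho)$ near $\varrho_0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-examples})]
Let $u$ be as in Lemma \ref{lem-ode} and put $M=\{u\geq0\}$. Its boundary is
smooth, because $Du\neq0$. Over a bounded subset of $\Hy^k$, the set $M$ stays
away from $\varrho=\varrho_0$, so $M$ is complete. On $M$ the function $u$ is
unbounded and satisfies $0\leq u\leq L\beta+f(0)$, so it grows at most
linearly. By \eqref{graphvol}, its graph has at most exponential volume growth.
It remains to choose the data.

(i) Take $(a,b)=(\cosh,\sinh)$ and $l=k$, so that $M_0$ is a tube in $\Hy^n$.
Then $m=2k\coth2\varrho$ and $-m'=m^2/k-4k$. Define $\varrho_0$ by $m_0=nH$.
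The inequality $m_0^2\geq\frac92k^2$ means that $\cosh^2\varrho_0\leq2$.
Maximizing in $m$, we find
\[
-m'-(m-m_0)^2\leq\frac{m_0^2}{k-1}-4k=:\mu^2 .
\]
The upper bound on $H$ says that $\mu^2<(k-1)^2/8$, so the lemma applies.

(ii) Take $(a,b)=(\cos,\sin)$, $k=100$, $l=3k$ and $\varrho_0=\pi/4$. The
eigenvalues of the Ricci tensor are $4k$ and
$4k-2(k-1)/\cos^2\varrho\geq4$. We have $m_0=2k$. With $\xi=\cot\varrho\geq1$,
\[
m-m_0\geq3k(\xi-1),\qquad-m'\leq5k+3k\xi^2\leq11k+6k(\xi-1)^2 .
\]
So the lemma applies with $\mu^2=11k<(k-1)^2/4$.
\end{proof}

\end{document}
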